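\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\newcommand{\e}{\epsilon}
\newcommand{\res}{\mathbin{\llcorner}}

\begin{document}
\setlength\parskip{5pt}
\title[The strong maximum principle via minimal graphs]{The sharp strong maximum principle for singular minimal hypersurfaces via minimal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wickramasekera's sharp strong maximum principle, and of the accompanying unique continuation theorem, for stationary codimension 1 integral varifolds. It uses no regularity theory for stable or minimizing hypersurfaces and no tangent cones. We solve the minimal surface equation on the complement of the varifolds, and apply the mean value inequality to a function of the slope of the resulting graph.
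\end{abstract}

\maketitle

\section{Introduction and main results}

Let $N$ be a smooth Riemannian manifold of dimension $n+1$, without boundary and possibly incomplete. By Hopf's maximum principle, two connected smooth minimal hypersurfaces of $N$ that touch without crossing are equal. The same statement for singular hypersurfaces was proved by Moschen \cite{Mo} and Simon \cite{Si} for area minimizers, by Solomon--White \cite{SW} and White \cite{Wh} when one of the two is smooth, and by Ilmanen \cite{Il} when both singular sets have locally finite $\Hm^{n-2}$ measure. The optimal result is due to Wickramasekera \cite{W2}, whose proof rests on the deep regularity theory of \cite{W1}. Our purpose is to prove it by classical means.

For codimension 1 varifolds $V_1$, $V_2$ on $N$, one-sidedness is expressed in \cite{W2} by the following condition.

\noindent
{\bf Hypothesis K:} Each $y\in\reg V_1\cap\spt\|V_2\|$ is the centre of a geodesic ball $B$, disjoint from $\sing V_1$, such that $B\setminus\spt\|V_1\|$ has more than one component and the closure of a single component contains $B\cap\spt\|V_2\|$.

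\begin{theorem}[Strong maximum principle, \cite{W2}]\label{maxm}
Suppose that $V_1$, $V_2$ are stationary integral $n$-varifolds on $N$ with connected supports, that Hypothesis K holds, and that $\Hm^{n-1}(\sing V_1)=0$. Then the supports of $V_1$ and $V_2$ are disjoint or equal.
\end{theorem}

The same method gives the second main result of \cite{W2}.

\begin{theorem}[Unique continuation, \cite{W2}]\label{uc}
Suppose that $V_1$, $V_2$ are stationary integral $n$-varifolds on $N$ with connected supports and $\Hm^{n-1}$-null singular sets. If the supports meet in a set of positive $\Hm^{n-1+\gamma}$ measure for some $\gamma\in(0,1]$, then they are equal.
\end{theorem}

\noindent
{\bf Remarks:} {\bf (1)} Examples made of half-planes show that the assumptions on the singular sets are sharp; see \cite{W2}.

\noindent
{\bf (2)} Besides textbook material, the proof of Theorem~\ref{maxm} uses only two classical facts about smooth solutions of the minimal surface equation, stated in Theorem~\ref{mse}. We assume none of the strong maximum principles for singular hypersurfaces listed above.

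\section{Notation}

For varifolds we follow \cite{Al} and \cite{GMT}. The set $\reg V$ consists of the points of $\spt\|V\|$ near which $\spt\|V\|$ is a smooth properly embedded hypersurface, and $\sing V$ is the rest of the support. A geodesic ball $B_r(x)$ is open and precompact, and is the diffeomorphic image of a Euclidean ball under $\exp_x$. We write $a_+=\max\{a,0\}$.

Given a function $F$ and a subspace $T$ of a tangent space, $\nabla^TF$ is the projection of $\nabla F$ to $T$, and $\Delta_TF=\dv_T\nabla F$ is the trace over $T$ of the Hessian $D^2F$. If $T$ is the tangent space of a minimal submanifold, $\Delta_TF$ is the intrinsic Laplacian of $F$.

Let $V$ be a stationary integral $n$-varifold on $N$ and $M=\spt\|V\|$. By the monotonicity formula, $V$ has density at least $1$ at every point of $M$, and in any sufficiently small ball $B$ there is a constant $C$ such that, for all $B_s(x)\subset B$,
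\begin{equation}\label{density}
\|V\|(B_s(x))\le Cs^n,\qquad\text{and}\qquad \|V\|(B_s(x))\ge C^{-1}s^n\ \text{ if }x\in M.
\end{equation}
If $\Hm^n(S)=0$, then $\|V\|(S)=0$, so $M\setminus S$ is dense in $M$. The Constancy Theorem \cite[Theorem 41.1]{GMT} says that if $M$ lies in a connected smooth properly embedded hypersurface, then $V$ is a constant multiple of that hypersurface. In particular, $\reg V$ is minimal.

By a \emph{solution} we mean a smooth function $h$ on an open subset of $N$ whose graph in $N\times\R$ is minimal, that is,
\begin{equation}\label{MSE}
\dv\frac{\nabla h}{\sqrt{1+|\nabla h|^2}}=0,\qquad\text{or equivalently}\qquad
\Delta h-\frac{D^2h(\nabla h,\nabla h)}{1+|\nabla h|^2}=0.
\end{equation}
Solutions obey the comparison principle on precompact open sets.

\section{Connection to the minimal surface equation and to previous work}

Both theorems follow quickly from the next one.

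\begin{theorem}\label{connected}
Let $M$ be the support of a stationary integral $n$-varifold $V$ on $N$, and let $S\subset N$ be closed with $\Hm^{n-1}(S)=0$. If $M\setminus S$ is the union of two disjoint relatively closed sets $A_0$, $A_1$, then $\clos A_0\cap\clos A_1=\emptyset$. In particular, if $M$ is connected, so is $M\setminus S$.
\end{theorem}

The last assertion follows from the first because $M=\clos A_0\cup\clos A_1$. Taking $V=V_1+V_2$ and letting $S$ be the intersection of the supports, we recover the key result of \cite{W2}, which is Theorem 3.2 there (see also \cite[Theorem 19.1]{W1}).

\begin{corollary}
Two stationary integral $n$-varifolds on $N$ whose supports meet in an $\Hm^{n-1}$-null set have disjoint supports.
\end{corollary}

The proof in \cite{W2} follows Ilmanen \cite{Il}. Two stable hypersurfaces are placed between the given varifolds, their separation is blown up to a positive Jacobi field on a tangent cone as in Simon \cite{Si}, and a mean value inequality gives a contradiction. The blow-up needs sheeting and compactness theorems for stable hypersurfaces. Ilmanen took these from Schoen--Simon \cite{SS}, and the sharp hypothesis required \cite{W1}.

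We keep the ideas of an interposed minimal hypersurface, a positive Jacobi field and a mean value inequality, but work in $N\times\R$. We find a solution $f$ on the complement of $M$ with boundary values $0$ on $A_0$ and $1$ on $A_1$. Its graph $G$ is smooth, and it carries the positive Jacobi field $w=(1+|\nabla f|^2)^{-1/2}$, so no blow-up is needed. Moreover, $w$ times the area element of $G$ is the volume element of $N$. Hence the integral of $w$ over the part of $G$ above a ball of radius $r$ is $O(r^{n+1})$. A cut-off on that ball costs $r^{-2}$, and the product $r^{n-1}$ is exactly what the hypothesis on $S$ controls. The mean value inequality then bounds $w$ from below, so $f$ cannot climb from $0$ to $1$ in an arbitrarily short distance.

To our knowledge this use of a minimal graph is new, but each ingredient has a history. The construction of $f$ is a version, for rough domains, of the Jenkins--Serrin theorem \cite{JS} on mean convex domains. Our barriers are checked by doubling variables, as in \cite{CIL}. A closely related computation, with the same quartic error term, appears in Colding--Minicozzi \cite{CM}, who show that the $n$th root of the distance to a minimal hypersurface of $\R^{n+1}$ is superharmonic on any disjoint minimal hypersurface. The Jacobi equation for $w$ is combined with a mean value inequality in the classical proofs of the interior gradient estimate; see \cite[Chapter 16]{GT}. The count $r^{-2}r^{n+1}$ is modelled on the removability of $\Hm^{n-1}$-null sets for Lipschitz harmonic functions on $\R^n$; see \cite{Ca}.

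We shall use the following local facts. Part (b) is the interior gradient estimate combined with standard elliptic regularity.

\begin{theorem}[{\cite{Sp}; \cite[Theorems 1 and 2]{DLR}}]\label{mse}
\leavevmode
\begin{itemize}
\item[(a)] If $D$ is a sufficiently small geodesic ball about a given point of $N$, then every continuous function on $\partial D$ extends continuously to a solution on $D$.
\item[(b)] A uniformly bounded sequence of solutions on an open subset of $N$ has a subsequence converging smoothly on compact subsets to a solution.
\end{itemize}
\end{theorem}

\section{Proof of Theorem~\ref{connected}}

Let $V$ and $M$ be as in the theorem. We begin with two standard lemmas, proved here in the form we need. The first is the weak maximum principle (cf.\ \cite{Wh}), and the second is the mean value inequality (cf.\ \cite{MS}).

\begin{lemma}\label{weak}
Let $F$ be smooth near $y\in M$, with $\nabla F(y)\neq0$, and let $T=\nabla F(y)^\perp$. If $F|_M$ has a local minimum at $y$, then $\Delta_TF(y)\ge0$.
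\end{lemma}

\begin{proof}
Suppose $\Delta_TF(y)<0$. Adding a constant and $\dist(\cdot,y)^4$ to $F$, we may assume that the minimum is $0$ and is strict. Among the $n$-planes $P$ at $y$, only $P=T$ has $\nabla^PF=0$. So by compactness there are a ball $D$ about $y$ and $\delta_0>0$ such that $F>0$ on $M\cap D\setminus\{y\}$, and $\Delta_PF-2\delta^{-1}|\nabla^PF|^2<0$ for all $\delta\le\delta_0$ and all $n$-planes $P$ at points of $D$.

Let $X=\chi\,(\delta-F)_+^2\nabla F$, where $\chi\in C_c^\infty(D)$ is non-negative and equals $1$ near $y$. Take $\delta\le\delta_0$ so small that $F>\delta$ on $M\cap\spt\nabla\chi$. Then on $M$
\[
\dv_PX\le\chi\,(\delta-F)_+^2\left(\Delta_PF-2\delta^{-1}|\nabla^PF|^2\right).
\]
This is non-positive, and it is negative near $y$, contrary to stationarity.
\end{proof}

\begin{lemma}\label{mean}
Given $m\ge1$, $\Lambda\ge0$ and a compact subset $Q$ of a Riemannian manifold, there are $r_0,C>0$ with the following property. Let $q\in Q$ and $r\le r_0$, and let $W$ be an $m$-varifold on $B_r(q)$ with density at least $1$ at $q$. Let $v$ be a Borel function on $\spt\|W\|$ that takes values in $[0,1]$ and is continuous at $q$. If
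\begin{equation}\label{subharm}
\int v\,(\Delta_T\zeta+\Lambda\zeta)\,dW(x,T)\ge0\qquad\text{for all non-negative }\zeta\in C^2_c(B_r(q)),
\end{equation}
then $v(q)\le Cr^{-m}\int_{B_r(q)}v\,d\|W\|$.
\end{lemma}

\begin{proof}
Let $\varrho=\dist(\cdot,q)$. For $0<s<r$ put $a=(s^2-\varrho^2)_+$ and $I(s)=\int a^2v\,d\|W\|$, so that $I'(s)=4s\int av\,d\|W\|$. Since $\Delta_T\varrho^2\ge2m-C\varrho^2$ and $|\nabla^T\varrho|\le1$,
\[
\Delta_Ta^3+\Lambda a^3\le-(6m-Cs^2)a^2+24a(s^2-a).
\]
Taking $\zeta=a^3$ in \eqref{subharm} gives $sI'\ge(m+4-Cs^2)I$. Hence $e^{Cs^2}s^{-m-4}I(s)$ is non-decreasing. Its limit as $s\to0$ is at least $c(m)v(q)$ with $c(m)>0$, while $I(s)\le s^4\int_{B_r(q)}v\,d\|W\|$.
\end{proof}

Call a continuous function $g$ on an open set $\Omega\subset N$ a \emph{subsolution} if the following holds for every ball $D$ with $\clos D\subset\Omega$: any $h\in C(\clos D)$ that is a solution on $D$ and satisfies $g\le h$ on $\partial D$ also satisfies $g\le h$ on $D$. The next lemma provides a barrier at every point of $M$, singular or not.

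\begin{lemma}\label{barrier}
For each $p\in M$ and each sufficiently small $\rho>0$ there is a continuous function $b:N\to[0,1]$ that equals $1$ at $p$, vanishes outside $B_{2\rho}(p)$, and is a subsolution on $N\setminus M$.
\end{lemma}

\begin{proof}
Take $\rho$ smaller than the injectivity radius at every point of $B_{2\rho}(p)$. For $\alpha\in(0,\frac12]$ and $\e\in(0,\rho]$ to be chosen, let
\begin{gather*}
\phi(y)=\rho^{-2}\dist(y,p)^2,\qquad \psi(r)=(r/\e)^\alpha,\\
b(x)=\max_{y\in M\cap\clos B_\rho(p)}\big(1-\phi(y)-\psi(\dist(x,y))\big)_+ .
\end{gather*}
Only the subsolution property needs proof. Constants $C$ below do not depend on $\alpha$, $\e$ or the solution $h$.

Suppose that $\clos D\cap M=\emptyset$, that $h$ is a solution on $D$ with $b\le h$ on $\partial D$, and that $b-h$ has a positive maximum at $x_0\in D$. By comparison $h\ge0$, so $b(x_0)>0$. Let $y_0$ attain the maximum defining $b(x_0)$. Then $y_0\in B_\rho(p)$, the distance $r=\dist(x_0,y_0)$ lies in $(0,\e)$, and the function
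\[
H(x,y)=h(x)+\phi(y)+\psi(\dist(x,y))
\]
is smooth near $(x_0,y_0)$. Its restriction to $N\times M$ has a local minimum there. Evaluating the derivatives of $\psi$ at $r$, we have
\begin{equation}\label{psi}
r\psi'\le\alpha,\qquad \psi'\ge\alpha/\e,\qquad \psi''\le-\psi'/(2r).
\end{equation}
We shall take $\alpha/\e>\max\{1,2/\rho\}$, so that $\psi'>1$ and $\psi'>|\nabla\phi(y_0)|$. Identify the tangent spaces along the shortest geodesic from $y_0$ to $x_0$ by parallel transport, and let $e$ be the unit tangent of this geodesic.

\emph{Varying $x$ alone} gives $\nabla h=-\psi'e$ and $D^2h(e,e)\ge-\psi''$ at $x_0$. So by \eqref{MSE} and \eqref{psi}, for any orthonormal basis $e_1,\dots,e_n$ of $e^\perp$,
\begin{equation}\label{gain}
\sum_{i=1}^nD^2h(e_i,e_i)=-\frac{D^2h(e,e)}{1+(\psi')^2}\le\frac{\psi''}{1+(\psi')^2}\le-\frac1{4r\psi'}.
\end{equation}

\emph{Now vary $x$ and $y$ together.} Let $T$ be the $n$-plane at $y_0$ orthogonal to $\nabla_yH=\nabla\phi-\psi'e\neq0$. Choose the $e_i$ so that $T$ has an orthonormal basis
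\[
t_i=e_i\quad(i<n),\qquad t_n=\cos\theta\,e_n+\sin\theta\,e,\qquad\cos\theta\ge0.
\]
Then $\psi'\sin\theta=\langle t_n,\nabla\phi\rangle$, and so $0\le1-\cos\theta\le\sin^2\theta\le C(\psi')^{-2}$. Take a linear map $L:T_{y_0}N\to T_{x_0}N$ with $Lt_i=e_i$, and set
\[
F(y)=H\big(\exp_{x_0}(L\exp_{y_0}^{-1}y),\,y\big).
\]
Then $F|_M$ has a local minimum at $y_0$. Since $\nabla_xH=0$, we have $\nabla F(y_0)=\nabla_yH$. Thus $\Delta_TF(y_0)\ge0$ by Lemma~\ref{weak}.

Let $\ell_i(s)=\dist(\exp_{x_0}se_i,\exp_{y_0}st_i)$, and let $t_i^\perp$ be the component of $t_i$ orthogonal to $e$. Apply the second variation formula for length to the field that interpolates linearly between $t_i$ and $e_i$. It gives $\ell_i''(0)\le r^{-1}|e_i-t_i^\perp|^2+Cr$. Therefore
\[
\sum_{i=1}^n\ell_i''(0)\le\frac{(1-\cos\theta)^2}{r}+Cr\le\frac{C}{r(\psi')^4}+Cr.
\]
Using $\psi''<0$ and \eqref{gain}, we obtain
\begin{align*}
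0\le\Delta_TF(y_0)&\le\sum_{i=1}^nD^2h(e_i,e_i)+\Delta_T\phi+\psi'\sum_{i=1}^n\ell_i''(0)\\
&\le-\frac1{4r\psi'}+C_0\left(1+r\psi'+\frac1{r(\psi')^3}\right),
\end{align*}
with $C_0$ independent of $\alpha$, $\e$ and $h$. Fix $\alpha<1/(16C_0)$, and then $\e$ so small that also $(\alpha/\e)^2\ge8C_0$. By \eqref{psi} the right side is at most $-1/(8\alpha)+2C_0<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{connected}]
We may assume that $S\subset M$. We may also assume $n\ge2$, since otherwise $S$ is empty. Suppose that $o\in\clos A_0\cap\clos A_1$. Fix a small ball $B$ centred at $o$ in which \eqref{density} holds, and put $\Omega=B\setminus M$.

\noindent
{\bf Step 1:} \emph{There is a continuous function $f:B\setminus S\to[0,1]$ that is a solution on $\Omega$ and equals $j$ on $A_j\cap B$ for $j=0,1$.}

We use Perron's method. For $p\in A_j\cap B$ let $b_p$ be a barrier from Lemma~\ref{barrier} with $4\rho\le\dist(p,A_{1-j})$. If $p\in A_0\cap B$ and $q\in A_1\cap B$, then $b_p$ and $b_q$ are nowhere both positive, so $b_q\le1-b_p$. Let $\mathcal F$ be the set of subsolutions $g$ on $\Omega$ such that $0\le g\le1-b_p$ for all $p\in A_0\cap B$. It contains $b_q$ for every $q\in A_1\cap B$, and it is closed under taking the maximum of two functions. Define $f=\sup_{g\in\mathcal F}g$ on $\Omega$.

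Let $D$ be a ball as in Theorem~\ref{mse}(a) with $\clos D\subset\Omega$. For $g\in\mathcal F$, let $g^D$ be obtained by replacing $g$ on $D$ with the solution having the same boundary values. Then $g^D\ge g$, and $g^D$ is a subsolution. Indeed, a solution $h$ on a ball $D'$ with $h\ge g^D$ on $\partial D'$ satisfies $h\ge g$ on $D'$, and then $h\ge g^D$ on $D\cap D'$ by comparison. Also $g^D\le1-b_p$ for $p\in A_0\cap B$, because $1-g^D$ is a solution on $D$ and $b_p$ is a subsolution. So $g^D\in\mathcal F$.

By Lindel\"of's theorem $f$ is the supremum of a countable subfamily of $\mathcal F$. It is therefore the pointwise limit of an increasing sequence $g_k\in\mathcal F$. Since $g_k\le g_k^D\le f$, Theorem~\ref{mse}(b) shows that $f$ is a solution on $D$, and hence on $\Omega$. Finally, $b_q\le f\le1-b_p$ for all $p$, $q$ as above. Thus setting $f=j$ on $A_j\cap B$ extends $f$ continuously to $B\setminus S$.

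\noindent
{\bf Step 2:} \emph{Area bounds.} Put
\[
G=\{(x,f(x)):x\in\Omega,\ 0<f(x)<1\},\qquad w=(1+|\nabla f|^2)^{-1/2}.
\]
By Step 1, $G$ is a smooth minimal hypersurface, and it is relatively closed in $(B\setminus S)\times(0,1)$. We regard functions on $N$ as functions on $N\times\R$, and write $G_r(x)=G\cap(B_r(x)\times\R)$. We claim that if $B_{4r}(x)\subset B$, then
\begin{equation}\label{area}
\int_{G_r(x)}w\,d\Hm^{n+1}\le Cr^{n+1}\qquad\text{and}\qquad\Hm^{n+1}(G_r(x))\le Cr^n.
\end{equation}
The first bound holds because the area element of $G$ is $w^{-1}$ times the volume element of $N$.

For the second, let $d=\dist(\cdot,M)$ and $0<s\le r/2$. By \eqref{density}, a maximal $s$-separated subset of $M\cap B_{3r}(x)$ has at most $C(r/s)^n$ points. The balls of radius $3s$ about these points cover $B_{2r}(x)\cap\{d<2s\}$, so this set has volume at most $Csr^n$. The cut-off function
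\[
\eta=\min\{1,(2-r^{-1}\dist(\cdot,x))_+\}\cdot\min\{1,(s^{-1}d-1)_+\}
\]
therefore satisfies $\int_N|\nabla\eta|\le Cr^n$, and it has compact support in $\Omega$. Testing $\dv(w\nabla f)=0$ with $\eta f$ gives
\[
\int_\Omega\eta\,w|\nabla f|^2=-\int_\Omega fw\,\langle\nabla f,\nabla\eta\rangle\le Cr^n.
\]
Let $s\to0$. Since $w^{-1}\le w|\nabla f|^2+1$, the second bound in \eqref{area} follows.

\noindent
{\bf Step 3:} \emph{Removal of $S$.} In this step $\nabla$ and $\Delta$ are the operators of $G$, and integrals are taken with respect to $\Hm^{n+1}$. The function $w$ is the component of the Killing field $\partial_t$ of $N\times\R$ along the upward unit normal $\nu$ of $G$. It therefore satisfies the Jacobi equation
\[
\Delta w+\big(|\mathrm{II}|^2+\Ric(\nu,\nu)\big)w=0,
\]
where $\mathrm{II}$ is the second fundamental form of $G$. Hence $\Delta w\le\Lambda w$, where $\Lambda\ge0$ is such that $\Ric_N\ge-\Lambda$ on $B$. For $\tau>0$, the function $v=v_\tau=\tau/(\tau+w)$ satisfies
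\begin{equation}\label{v}
0<v<1,\qquad 1-v\le w/\tau,\qquad \Delta v\ge-\frac{\tau\,\Delta w}{(\tau+w)^2}\ge-\Lambda v.
\end{equation}
We claim that
\begin{equation}\label{across}
\int_Gv\,(\Delta\zeta+\Lambda\zeta)\ge0\qquad\text{for all non-negative }\zeta\in C_c^2(B\times(0,1)),
\end{equation}
even if $\spt\zeta$ meets $S\times\R$.

Fix $\tau$ and $\zeta$; the constants below may depend on them. The part of $S$ lying under $\spt\zeta$ is compact and $\Hm^{n-1}$-null. For small $\e>0$, cover it by finitely many balls $B_{r_i}(x_i)$ with $B_{8r_i}(x_i)\subset B$ and $\sum r_i^{n-1}<\e$. Choose smooth $\beta_i\ge0$ on $N$, equal to $1$ on $B_{r_i}(x_i)$ and supported in $B_{2r_i}(x_i)$, with $r_i|D\beta_i|+r_i^2|D^2\beta_i|\le C$. Set
\[
\chi=\Big(1-\sum_i\beta_i\Big)_+^3,
\]
and let $\mathbf 1_i$ be the indicator function of $G_{2r_i}(x_i)$. Since $s\mapsto s_+^3$ is convex and $G$ is minimal, on $G$ we have
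\[
0\le1-\chi\le\sum\mathbf 1_i,\qquad|\nabla\chi|\le C\sum r_i^{-1}\mathbf 1_i,\qquad-\Delta\chi\le C\sum r_i^{-2}\mathbf 1_i.
\]
Both $\zeta\chi$ and $\zeta\nabla\chi$ have compact support in $G$. Integrating by parts, and using $\int_G\zeta\Delta\chi=-\int_G\langle\nabla\zeta,\nabla\chi\rangle$, we find
\begin{align*}
0&\le\int_G\zeta\chi\,(\Delta v+\Lambda v)\\
&=\int_G\chi v\,(\Delta\zeta+\Lambda\zeta)+\int_G(2v-1)\langle\nabla\zeta,\nabla\chi\rangle+\int_G(1-v)\,\zeta\,(-\Delta\chi).
\end{align*}
By \eqref{area} and \eqref{v}, the last two terms add up to at most
\[
C\sum r_i^{-1}r_i^n+C\tau^{-1}\sum r_i^{-2}r_i^{n+1}\le C\e.
\]
Removing $\chi$ from the first term changes it by at most $C\sum r_i^n\le C\e$. Letting $\e\to0$ proves \eqref{across}.

\noindent
{\bf Step 4:} \emph{A gradient bound.} Fix a small $r\le\frac14$ with $B_{8r}(o)\subset B$. Let $q\in G_r(o)$ have height in $[\frac14,\frac34]$. By \eqref{across}, Lemma~\ref{mean} applies to the multiplicity 1 varifold of $G$ in the ball of radius $r$ about $q$. It gives
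\[
v_\tau(q)\le Cr^{-n-1}\int_{G_{2r}(o)}v_\tau\,d\Hm^{n+1},
\]
with $C$ independent of $q$ and $\tau$. Since $w>0$ and $G_{2r}(o)$ has finite area, the right side tends to $0$ as $\tau\to0$. Fix $\tau$ for which it is at most $\frac12$. Then $w(q)\ge\tau$ for all such $q$, so
\[
|\nabla f|\le1/\tau\qquad\text{on }B_r(o)\cap\{\tfrac14\le f\le\tfrac34\}.
\]
Thus $\tilde f=\min\{\frac34,\max\{\frac14,f\}\}$, which is locally constant near $M\setminus S$, is locally Lipschitz on $B_r(o)\setminus S$ with $|\nabla\tilde f|\le1/\tau$.

Take $a_j\in A_j\cap B_r(o)$ for $j=0,1$, and work in normal coordinates at $o$. As $\Hm^n(S)=0$, almost every line parallel to the segment $[a_0,a_1]$ misses $S$. Integrating along nearby translates of this segment, and using the continuity of $\tilde f$ at $a_0$ and $a_1$, we get
\[
\tfrac12=\tilde f(a_1)-\tilde f(a_0)\le C\tau^{-1}|a_1-a_0|.
\]
This is impossible, since $a_0$ and $a_1$ may be taken arbitrarily close to $o$.
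\end{proof}

\section{Strong maximum principle: proof of Theorem~\ref{maxm}}

It remains to treat contact at a regular point of $V_1$. The result is due to Solomon--White \cite{SW} and White \cite{Wh}. We include a short proof based on Lemma~\ref{mean}.

\begin{lemma}\label{regular}
Let $M$ be the support of a stationary integral $n$-varifold $V$, let $\Sigma$ be a smooth embedded minimal hypersurface, and let $y\in M\cap\Sigma$. Suppose that near $y$ a signed distance $u$ to $\Sigma$ is non-negative on $M$. Then $M=\Sigma$ near $y$.
\end{lemma}

\begin{proof}
Work in a small ball $D$ about $y$. We have $|\Delta u|\le C|u|$, since $\Sigma$ is minimal, and $D^2u(\nabla u,\cdot)=0$. If $T$ is an $n$-plane with unit normal $\nu$, the component of $\nu$ orthogonal to $\nabla u$ has length $|\nabla^Tu|$. So on $M$
\[
\Delta_Tu=\Delta u-D^2u(\nu,\nu)\le C_1(u+|\nabla^Tu|^2).
\]
Shrink $D$ so that $C_1u\le\frac12$, and let $0<\tau\le1/(2C_1)$. The function $v=\tau/(\tau+u)$ is smooth near $M\cap D$, and on $M\cap D$ it satisfies
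\[
\Delta_Tv=\frac{2v|\nabla^Tu|^2}{(\tau+u)^2}-\frac{v\,\Delta_Tu}{\tau+u}\ge\frac{|\nabla^Tv|^2}{v}-C_1v.
\]
Let $W$ be any stationary $n$-varifold on $D$ supported in $M$, and let $\zeta\in C_c^2(D)$ be non-negative. Testing with $\zeta\nabla v-v\nabla\zeta$ gives
\begin{equation}\label{cacc}
\int\zeta\,\frac{|\nabla^Tv|^2}{v}\,dW\le\int v\,(\Delta_T\zeta+C_1\zeta)\,dW.
\end{equation}

First take $W=V$. As $\tau\to0$, the right side of \eqref{cacc} stays bounded, and $v$ converges on $M$ to the indicator function of $\Sigma$. By rectifiability, $\nabla^Tv=0$ holds $V$-a.e.\ over $\Sigma$. The Cauchy--Schwarz inequality therefore gives
\[
\int\zeta\,|\nabla^Tv|\,dV\le C\Big(\int_{\{u>0\}}\zeta v\,d\|V\|\Big)^{1/2}\to0.
\]
Testing $V$ with $vX$, for $X$ a compactly supported vector field on $D$, and letting $\tau\to0$, we see that $V\res\Sigma$ is stationary in $D$. Hence so is the integral varifold $V'=V\res(D\setminus\Sigma)$.

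Now take $W=V'$. If $y\in\spt\|V'\|$, then \eqref{cacc} and Lemma~\ref{mean} give, for a fixed small $r$,
\[
1=v(y)\le Cr^{-n}\int_{B_r(y)}v\,d\|V'\|.
\]
But the right side tends to $0$ as $\tau\to0$. So $y\notin\spt\|V'\|$, which means that $M\subset\Sigma$ near $y$. The Constancy Theorem gives $M=\Sigma$ near $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maxm}]
Write $M_j=\spt\|V_j\|$, $M=M_1\cup M_2$ and $S=\sing V_1$, and suppose that $M_1\cap M_2\ne\emptyset$. Then $M$ is the connected support of $V_1+V_2$, so $M\setminus S$ is connected by Theorem~\ref{connected}.

Let $y\in(M_1\cap M_2)\setminus S$, and let $B$ be the ball given by Hypothesis K. As $B$ is simply connected, the two sides of $M_1$ at $y$ lie in different components of $B\setminus M_1$. So near $y$ the set $M_2$ lies weakly on one side of $M_1$, and Lemma~\ref{regular} shows that $M_1=M_2$ near $y$.

It follows that each $M_j\setminus S$ is open in $M\setminus S$. Each is also relatively closed and non-empty. Hence $M_1\setminus S=M\setminus S=M_2\setminus S$, and taking closures gives $M_1=M_2$.
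\end{proof}

\section{Unique continuation: proof of Theorem~\ref{uc}}

Theorem~\ref{connected} reduces the statement to the smooth case, which is classical (cf.\ \cite[Section 6]{W2}). We use Aronszajn's theorem \cite{Ar}: a smooth function that satisfies a homogeneous linear second order elliptic equation with smooth coefficients on a connected open set, and vanishes to infinite order at a point, is identically zero.

\begin{proof}[Proof of Theorem~\ref{uc}]
Let $S=\sing V_1\cup\sing V_2$ and $\Sigma_j=\spt\|V_j\|\setminus S$. Each $\Sigma_j$ is a smooth, properly embedded minimal hypersurface of $N\setminus S$, and it is connected by Theorem~\ref{connected}. Moreover, $\Hm^{n-1+\gamma}(\Sigma_1\cap\Sigma_2)>0$. Let $E$ be the set of points where $\Sigma_1$ and $\Sigma_2$ have contact of infinite order.

Locally, $\Sigma_1\cap\Sigma_2$ is the zero set of a smooth function $u$ on $\Sigma_1$, namely the signed distance to $\Sigma_2$. A zero of finite order lies in $\{\partial^\kappa u=0,\ D\partial^\kappa u\ne0\}$ for some multi-index $\kappa$, and this set is an $(n-1)$-dimensional submanifold. So $(\Sigma_1\cap\Sigma_2)\setminus E$ is $\Hm^{n-1+\gamma}$-null, and $E\neq\emptyset$.

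The set $E$ is closed in $N\setminus S$. Near a point of $E$, write both hypersurfaces as graphs in a coordinate chart. The difference of the two graph functions satisfies a homogeneous linear elliptic equation with smooth coefficients, so it vanishes by Aronszajn's theorem. Thus $E$ is also open in each $\Sigma_j$. We conclude that $\Sigma_1=E=\Sigma_2$, and taking closures gives $\spt\|V_1\|=\spt\|V_2\|$.
\end{proof}

\end{document}
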